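\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\id}{\operatorname{id}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{A short construction of Weyl structures for path geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{primary: 53C15; secondary: 53B15, 34A26}
\keywords{path geometry, Weyl structure, vertical endomorphism, second order ODE}

\begin{document}

\begin{abstract}
A path geometry describes a system of second order ODE without a preferred
independent variable. \v Cap and Guo showed that a parametrization of the paths
determines a splitting of the tangent bundle together with a linear connection,
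and they characterized this pair by conditions on the torsion. We give a shorter
proof of their theorem, in which the two unknowns are separated. Every splitting
carries exactly one connection that meets all the conditions but one. The
remaining condition asks the splitting to be invariant under a fixed
endomorphism, and it is solved by taking an eigenbundle.

We also derive their torsion and curvature formulae from the first Bianchi
identity and deduce their theorem on distinguished scales.
\end{abstract}

\maketitle

\section{Introduction}

The geometry of paths, in the generality given to it by J.\ Douglas
\cite{Douglas}, studies a system of second order ODE through its unparametrized
solution curves. The local invariants of such systems were determined by
M.\ Fels \cite{Fels}. Path geometries are also parabolic geometries, see
\cite{Book}, so the theory of Weyl structures from \cite{Weyl} provides them with
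preferred linear connections. That route passes through the canonical Cartan
connection. For recent work on the parabolic contact case, which includes path
geometries of dimension three, see \cite{Aldape}.

An elementary description of these connections was found by A.\ \v Cap and
Z.\ Guo. A path geometry consists of two distributions $E,V\subset TM$, with $E$
of rank one. According to the main theorem of \cite{CG}, a nowhere vanishing
section $\xi_0$ of $E$ determines a complement $W$ to $H=E\oplus V$ and a linear
connection $\nabla$, which are singled out by compatibility conditions and three
conditions on the torsion. Their proof solves for $W$ and for the derivatives in
$H$-directions together. It defines the derivatives along $E$ and along $V$ by two
different double brackets, checks that these form a partial connection, builds a
projection onto $H$ from the latter and checks that it is tensorial. The
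characterizing conditions are then compared with these formulae, and a second
step extends the partial connection. Apart from the general theory, this is the
only earlier proof known to us.

We simplify the argument by leaving $W$ arbitrary and postponing one condition.
For a fixed $W$, the last two torsion conditions simply state what $\nabla$ is in
the directions of $H$ and of $W$. The first torsion condition then says that $W$
is invariant under an endomorphism $A$ of $TM$ that depends only on the geometry
and on $\xi_0$. This endomorphism is triangular with eigenvalues $0$, $-1$ and
$1$, so exactly one complement is invariant. No double brackets occur, the
projection need not be constructed, and the derivatives along $E$ and $V$ are
given by one formula. Each step is an equivalence, so existence and uniqueness
are proved together.

The tools come from the classical geometry of second order equations. The map $A$
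is the Lie derivative of the vertical endomorphism. Its eigenbundles are the
standard means of splitting the tangent bundle in that theory, see Grifone
\cite{Grifone} and Crampin, Prince and Thompson \cite{CPT}. Related splittings
appear in \cite{Foulon} and \cite{JK}, and a vertical endomorphism is built from a
vector field and a distribution in \cite{MC}. Differentiating by means of a
projected Lie bracket is Bott's device \cite{Bott}, which was applied to second
order equations in \cite{CMS} and \cite{PFSM}. The closest of these works is
\cite{PFSM}, where the connection of Massa and Pagani \cite{MP} is written in
terms of brackets and the eigenbundles. It concerns the special case that $\xi_0$
is the total derivative on a jet space and uses a different characterization,
which involves the curvature. Our contribution is the reduction of the conditions
of \cite{CG}, for an arbitrary $\xi_0$, to the invariance of $W$. The theorems
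themselves are due to \v Cap and Guo.

The main theorem is proved in Section \ref{sec:proof}, using only the definitions
of Section \ref{sec:def}. The rest of the article is not needed for it. There we
give short proofs of the torsion and curvature formulae of \cite{CG} and, in
Section \ref{sec:dist}, of their second main theorem.

\section{Path geometries and Weyl structures}

\subsection{Path geometries and scales}\label{sec:def}
All objects are smooth. We work with the abstract notion of path geometry used in
\cite{CG}.

\begin{definition}\label{def:path}
Let $\dim M=2n+1$, let $E,V\subset TM$ be subbundles of ranks $1$ and $n$ with
$E\cap V=0$, and put $H:=E\oplus V$ and $Q:=TM/H$. Write $q:TM\to Q$ for the
quotient map and $\mathcal L:\Lambda^2H\to Q$ for the Levi bracket
$\mathcal L(h_1,h_2)=q([h_1,h_2])$. We call $(M,E,V)$ a \emph{path geometry} if
$V$ is involutive and $\mathcal L$ restricts to an isomorphism $E\otimes V\to Q$.
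A \emph{scale} is a nowhere vanishing section of $E$ over an open subset of $M$.
\end{definition}

Complements $W$ to $H$ correspond bijectively to bundle maps $\iota:Q\to TM$ with
$q\circ\iota=\id$, via $W=\iota(Q)$. The torsion of a linear connection $\nabla$
on $TM$ is
$\tau(\psi_1,\psi_2)=\nabla_{\psi_1}\psi_2-\nabla_{\psi_2}\psi_1-[\psi_1,\psi_2]$.
The result to be proved is Theorem 2.3 of \cite{CG}.

\begin{theorem}\label{thm:main}
Let $\xi_0$ be a scale on an open subset $U$ of a path geometry $(M,E,V)$. There
is exactly one pair consisting of a complement $W=\iota(Q)$ to $H$ in $TU$ and a
linear connection $\nabla$ on $TU$ with the following properties.
\begin{itemize}
\item[(i)] $\nabla$ preserves $E$, $V$ and $W$, and $\nabla\xi_0=0$.
\item[(ii)] $\iota\circ\mathcal L:E\otimes V\to W$ is parallel.
\item[(iii)] The torsion of $\nabla$ satisfies
\begin{itemize}
\item[(a)] $\tau(E,V)\subset W$,
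\item[(b)] $\tau(H,W)\subset H$,
\item[(c)] $\mathcal L(\tau(\xi_0,\zeta_1),\eta_2)=2\mathcal L(\xi_0,\tau(\eta_1,\zeta_2))$
for all $\eta_1,\eta_2\in\Gamma(V)$, where $\zeta_i=\iota(\mathcal L(\xi_0,\eta_i))$.
\end{itemize}
\end{itemize}
\end{theorem}

This pair is called the \emph{Weyl structure} determined by $\xi_0$.

\subsection{Proof of the main theorem}\label{sec:proof}
We may assume $U=M$. Throughout, the letters $\psi$, $h$, $\eta$ and $\zeta$ denote
sections of $TM$, $H$, $V$ and $W$, respectively. Since
$\mathcal L(\xi_0,\cdot):V\to Q$ is an isomorphism, the equation
$q(\psi)=\mathcal L(\xi_0,S\psi)$ defines a bundle map $S:TM\to V\subset TM$. By
definition,
\[
\ker S=H,\qquad S[\xi_0,\eta]=\eta .
\]
The Lie derivative of $S$ along $\xi_0$ is the bundle endomorphism $A$ of $TM$
given by
\[
A\psi=[\xi_0,S\psi]-S[\xi_0,\psi].
\]
The theorem results from two propositions, one for each unknown.

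\begin{proposition}\label{prop:W}
Exactly one complement to $H$ is invariant under $A$, namely $\ker(A-\id)$.
\end{proposition}

\begin{proof}
The two properties of $S$ give $A\xi_0=0$, $A\eta=-\eta$ and $SA=S$. Thus $A-\id$
maps $TM$ into $H$ and restricts to an automorphism of $H$. Its kernel is
therefore a smooth complement to $H$, and it is invariant under $A$. Any invariant
complement $W$ satisfies $(A-\id)W\subset W\cap H=0$, so it equals this kernel.
\end{proof}

\begin{proposition}\label{prop:nabla}
For every complement $W$ to $H$, exactly one linear connection on $TM$ satisfies
\textup{(i)}, \textup{(ii)}, \textup{(b)} and \textup{(c)}. Its torsion obeys
\begin{equation}\label{eq:key}
\tau(\xi_0,S\zeta)=-A\zeta\qquad\text{for all }\zeta\in\Gamma(W).
\end{equation}
\end{proposition}

\begin{proof}
Let $J:=\iota\circ\mathcal L(\xi_0,\cdot):V\to W$, which is the inverse of $S|_W$.
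Write the projections of $E\oplus V\oplus W$ onto $E$ and $V$ as
$\alpha\otimes\xi_0$ and $\Pi_V$, where $\alpha\in\Omega^1(M)$, and define
$\phi\in\Gamma(V^*)$ by
\[
2\phi(\eta):=d\alpha(\xi_0,J\eta)=-\alpha([\xi_0,J\eta]).
\]
Conditions (i) and (ii) say that $\nabla$ arises from an arbitrary connection on
$V$ by setting $\nabla\xi_0=0$ and $\nabla(J\eta)=J\nabla\eta$. For any such
connection, the definition of torsion gives
\[
S\tau(h,J\eta)=\nabla_h\eta-S[h,J\eta],\qquad
\Pi_V\tau(\eta,\zeta)=\Pi_V[\zeta,\eta]-\nabla_\zeta\eta,\qquad
\alpha(\tau(\xi_0,J\eta))=2\phi(\eta).
\]
Condition (b) is the vanishing of the first expression. Given (b), condition (c)
reads $\Pi_V\tau(\eta,\zeta)=\phi(\eta)S\zeta$, because $\mathcal L$ vanishes on
$E\times E$ and $V\times V$ and $\mathcal L(\xi_0,\cdot)$ is injective on $V$.
So (b) and (c) together are equivalent to
\begin{equation}\label{eq:nabla}
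\nabla_h\eta=S[h,J\eta],\qquad
\nabla_\zeta\eta=\Pi_V[\zeta,\eta]-\phi(\eta)S\zeta .
\end{equation}
As $TM=H\oplus W$, these formulae prescribe each derivative exactly once. They do
define a connection on $V$. Indeed, the term $\phi(\eta)S\zeta$ is tensorial, and
in both brackets the map in front kills the first entry and sends the second one
to $\eta$. Hence both expressions are linear over functions in the direction and
obey the Leibniz rule in $\eta$. Finally, $\nabla\xi_0=0$ and the first formula in
\eqref{eq:nabla} give
\[
\tau(\xi_0,S\zeta)=\nabla_{\xi_0}S\zeta-[\xi_0,S\zeta]
=S[\xi_0,\zeta]-[\xi_0,S\zeta]=-A\zeta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:nabla}, the pairs that satisfy all conditions other than
(a) correspond bijectively to the complements $W$. Since $S(W)=V$, equation
\eqref{eq:key} turns (a) into $A(W)\subset W$. By Proposition \ref{prop:W}, this
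holds for exactly one $W$.
\end{proof}

\begin{remark}\label{rem:variants}
(1) The second formula in \eqref{eq:nabla} is the one in Proposition 2.6 of
\cite{CG}, where it is likewise obtained by expanding (c). The difference is that
\eqref{eq:nabla} is available before $W$ is known.

(2) Involutivity of $V$ entered only through $\mathcal L(V,V)=0$. The proof thus
applies unchanged to the more general five-dimensional geometries mentioned in
Remark 2.2 of \cite{CG}.

(3) Remark 2.7 of \cite{CG} states a version in which any connection $\nabla^E$ on
$E$ is prescribed. In (c) one then adds $R^E(\xi_0,\eta_1)\xi_0$ to
$\tau(\xi_0,\zeta_1)$, where $R^E$ is the curvature of $\nabla^E$. To cover this
case, take a local scale and write $\nabla^E\xi_0=\gamma\otimes\xi_0$. Now
$\nabla(J\eta)=J\nabla\eta+\gamma\otimes J\eta$, so the first formula in
\eqref{eq:nabla} gains the term $-\gamma(h)\eta$. The second one holds with
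$2\phi(\eta)=d\alpha(\xi_0,J\eta)-\gamma(J\eta)+d\gamma(\xi_0,\eta)$. In
\eqref{eq:key}, $A$ is replaced by
\[
\psi\mapsto A\psi+\gamma(\xi_0)S\psi+\gamma(S\psi)\xi_0 .
\]
The added terms vanish on $H$ and have values in $H$, so the proof of Proposition
\ref{prop:W} is unaffected. Both sides of the modified condition (c) are
quadratic in $\xi_0$. Hence it does not depend on the local scale, and the local
solutions glue by uniqueness.
\end{remark}

\subsection{Torsion and curvature}
From now on, $(W,\nabla)$ is the Weyl structure determined by $\xi_0$, and $R$ is
the curvature of $\nabla$. The following is Theorem 2.8 of \cite{CG}, written in
terms of $\phi$ and $d\alpha(\eta,\zeta)=-\alpha([\eta,\zeta])$.

\begin{theorem}\label{thm:curv}
We have $\tau(V,V)=0$ and $\tau(TM,W)\subset H$. For $\eta_i\in\Gamma(V)$ and
$\zeta_i=J\eta_i$,
\begin{align*}
\tau(\eta_1,\zeta_2)&=\phi(\eta_1)\eta_2+d\alpha(\eta_1,\zeta_2)\xi_0,\\
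R(\xi_0,\eta_1)\eta_2&=\phi(\eta_1)\eta_2+2\phi(\eta_2)\eta_1,\\
R(\eta_1,\eta_2)\eta_3&=d\alpha(\eta_1,\zeta_3)\eta_2-d\alpha(\eta_2,\zeta_3)\eta_1.
\end{align*}
\end{theorem}

\begin{proof}
The form $\alpha$ is parallel, so $\alpha\circ\tau=d\alpha$. Together with (b) and
(c), this gives the first formula. Equation \eqref{eq:key} and $A|_W=\id$ give
$\tau(\xi_0,\eta)=-J\eta$, and involutivity gives $\tau(V,V)\subset V$. Therefore
\begin{equation}\label{eq:HH}
S\tau(h,\xi_0)=\Pi_Vh,\qquad S\tau(h,\eta)=-\alpha(h)\eta .
\end{equation}
Since $\xi_0$, $J$, $V$ and $W$ are parallel, each $\nabla_\psi\tau$ vanishes on
$E\times V$, maps $V\times V$ to $V$, and maps $H\times W$ to $H$. In particular,
$S\circ\nabla_\psi\tau$ vanishes on $H\times TM$. We now evaluate the first
Bianchi identity \cite[Chapter III, Theorem 5.3]{KN},
\[
\sum_{\mathrm{cyc}}R(\psi_1,\psi_2)\psi_3=\sum_{\mathrm{cyc}}
\big(\tau(\tau(\psi_1,\psi_2),\psi_3)+(\nabla_{\psi_1}\tau)(\psi_2,\psi_3)\big),
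\]
on three triples. On $(\xi_0,\eta_1,\eta_2)$ it reads
\[
R(\xi_0,\eta_1)\eta_2-R(\xi_0,\eta_2)\eta_1=\tau(\eta_2,\zeta_1)-\tau(\eta_1,\zeta_2)
+J\tau(\eta_1,\eta_2)+(\nabla_{\xi_0}\tau)(\eta_1,\eta_2).
\]
The $W$-component shows that $\tau(V,V)=0$. The $V$-component then becomes
\begin{equation}\label{eq:skew}
R(\xi_0,\eta_1)\eta_2-R(\xi_0,\eta_2)\eta_1=\phi(\eta_2)\eta_1-\phi(\eta_1)\eta_2 .
\end{equation}
On $(\xi_0,\eta_1,\zeta_2)$ we apply $S$, which commutes with $R$, and use
\eqref{eq:HH} to get
\[
R(\xi_0,\eta_1)\eta_2=-S\tau(\zeta_1,\zeta_2)+\phi(\eta_1)\eta_2+2\phi(\eta_2)\eta_1 .
\]
Substituting this into \eqref{eq:skew} yields $S\tau(\zeta_1,\zeta_2)=0$. This
proves the second formula and, with (b), that $\tau(TM,W)\subset H$. On
$(\eta_1,\eta_2,\zeta_3)$, applying $S$ and using \eqref{eq:HH} gives the third
formula.
\end{proof}

\section{Distinguished scales}\label{sec:dist}

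The form $\alpha$ of a Weyl structure satisfies
\begin{equation}\label{eq:alpha}
\alpha(\xi_0)=1,\qquad \alpha|_V=0,\qquad d\alpha|_{E\times V}=0,
\end{equation}
where the last equation follows from $d\alpha=\alpha\circ\tau$ and (a). Any form
with these properties kills all brackets $[\xi_0,\eta]$, which span $TM$ together
with $H$. Hence \eqref{eq:alpha} determines $\alpha$. It is the form denoted by
$L(\alpha_0)$ in Section 3 of \cite{CG}, so the next definition agrees with the
one given there.

\begin{definition}
A scale and its Weyl structure are \emph{distinguished} if $d\alpha=0$.
\end{definition}

We can now deduce Theorem 3.4 of \cite{CG}.

\begin{theorem}
Every point of a path geometry has a neighborhood that carries a distinguished
scale. A distinguished Weyl structure satisfies $\tau(V,W)=0$ and $R(H,H)V=0$.
\end{theorem}

\begin{proof}
By the Frobenius theorem, near any point there is a function $t$ with $dt|_V=0$
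and $dt|_E$ nowhere zero. Define a scale by $dt(\xi_0)=1$. Then $dt$ satisfies
\eqref{eq:alpha}, so $\alpha=dt$ is closed. If $d\alpha=0$, then also $\phi=0$,
and the three right hand sides in Theorem \ref{thm:curv} vanish.
\end{proof}

\begin{remark}
Consider a system $\ddot x=F(t,x,\dot x)$, and let $\xi_0$ be the total derivative
on the space with coordinates $(t,x,\dot x)$. Then $\alpha=dt$ and $\phi=0$, and
$-S$ is the usual vertical endomorphism. Since
$\nabla_{\xi_0}\eta=\Pi_V[\xi_0,\eta]$ by (a), the formulae \eqref{eq:nabla} agree
with those in Theorem 3.2 of \cite{PFSM}. So for this scale the Weyl connection is
the Massa--Pagani connection.
\end{remark}

\end{document}
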